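\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{condition}{Condition}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\bC}{\mathbf C}
\newcommand{\bV}{\mathbf V}
\newcommand{\bG}{\mathbf G}
\newcommand{\bF}{\mathbf F}
\newcommand{\bS}{\mathbf S}
\newcommand{\be}{\mathbf e}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title[Inverse coefficient problem for the Kelvin--Voigt model]
{Determination of the viscosity and an arbitrary anisotropic elasticity tensor
in the Kelvin--Voigt model by one boundary measurement}
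\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the three-dimensional Kelvin--Voigt system with a given density, an
isotropic viscosity and a general elasticity tensor. We prove that one
experiment, performed on an arbitrary subboundary during an arbitrarily short
time, determines both viscosity coefficients and all 21 elastic coefficients.
The coefficients are smooth and known near the boundary, and the viscosity
satisfies a convexity condition. No interior data are used, and the elasticity
tensor need not be small, generic or analytic. When the density and the viscosity
are constant, we prove uniqueness for bounded measurable elasticity tensors, and
a logarithmic stability estimate.
\end{abstract}

\maketitle

\section{Introduction and main results}

Let $T>0$, let $\Omega\subset\R^3$ be a bounded domain with connected $C^\infty$
boundary, and let $\vec\nu$ be its exterior unit normal. The products $a\cdot b$
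of vectors and $E:E'$ of matrices are bilinear, also for complex entries. We write
$$
a\odot b=\tfrac12(a\otimes b+b\otimes a),\qquad
\be(u)=\tfrac12(\nabla u+(\nabla u)^T).
$$
A {\it tensor} is an array $\bC=(C_{ijkl})$ with $C_{ijkl}=C_{jikl}=C_{klij}$.
It has 21 independent components. We set $L_{\bC}u=\dv(\bC\be(u))$.

The Kelvin--Voigt model for a body which starts from rest is
\begin{gather}
\rho\,\partial_t^2w=L_{\bV}\partial_tw+L_{\bC}w\quad\mbox{in }(0,T)\times\Omega,
\label{1.1}\\
w|_{(0,T)\times\partial\Omega}=g,\qquad w(0,\cdot)=\partial_tw(0,\cdot)=0.
\label{1.2}
\end{gather}
Here $\rho(x)$ is the density, $\bC(x)$ is the elasticity tensor, and
$\bV E=\lambda(x)(\operatorname{tr}E)I+2\mu(x)E$ is the viscosity. All
coefficients are real, and we always assume
\begin{equation}\label{1.3}
\rho,\lambda,\mu\in C^\infty(\overline\Omega),\qquad
\rho,\ \mu,\ 3\lambda+2\mu>0\ \mbox{ on }\overline\Omega,\qquad
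\bC\in L^\infty(\Omega).
\end{equation}
If $g\in C^\infty([0,T];H^{1/2}(\partial\Omega))$ is $O(t^3)$ at $t=0$, the energy
method gives a unique weak solution. Its traction
$$
\Lambda g=(\bV\be(\partial_tw)+\bC\be(w))\vec\nu\in L^2(0,T;H^{-1/2}(\partial\Omega))
$$
is defined by Green's formula.

This model is used for soft tissue, where a change of stiffness or viscosity can
reveal a lesion; see Catheline et al.\ \cite{Ca} and Sinkus et al.\ \cite{Si}.
Imanuvilov and Yamamoto \cite{IY} point out that the problem relevant to diagnosis
is to find the viscous and elastic coefficients from boundary data. For isotropic
$\bC$ they prove a Carleman estimate and Lipschitz stability for the associated
inverse source problem. Their data include $w$ and $\partial_tw$ in all of
$\Omega$ at an intermediate time, as is usual for parabolic equations in the method
of Bukhgeim and Klibanov \cite{BK}. Our purpose is to solve the coefficient problem
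itself, without interior data and for arbitrary anisotropy of $\bC$.

We first describe the experiment. Let $\Gamma$ be a nonempty relatively open subset
of $\partial\Omega$, and let $g_1,g_2,\dots$ be dense in $C_0^\infty(\Gamma;\R^3)$
for the $H^{1/2}$ norm. Take $0<t_1<t_2<\dots<T$ and nonzero
$h_j\in C_0^\infty(t_j,t_{j+1})$ so small that
\begin{equation}\label{1.4}
g^*(t,x)=\sum_{j=1}^\infty h_j(t)g_j(x)
\end{equation}
converges in $C^\infty$. This input is the same for all media.

\medskip
\noindent{\bf Inverse coefficient problem.} {\it Given $\rho$, find $\lambda$,
$\mu$ and $\bC$ from the restriction of $\Lambda g^*$ to $(0,T)\times\Gamma$.}
\medskip

We put
$$
c_S=\sqrt{\mu/\rho},\qquad c_P=\sqrt{(\lambda+2\mu)/\rho}.
$$
These functions depend on the viscosity and not on $\bC$, and $c_S<c_P$ by
(\ref{1.3}).

\begin{condition}\label{cond}
There is a real function $\psi\in C^\infty(\overline\Omega)$ such that, for $c=c_S$
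and for $c=c_P$,
$$
\nabla^2\psi(x)X\cdot X>|X|^2\,\nabla\psi(x)\cdot\nabla\log c(x)
$$
whenever $x\in\overline\Omega$, $X\in\R^3\setminus\{0\}$ and $X\cdot\nabla\psi(x)=0$.
\end{condition}

In other words, the level surfaces of $\psi$ are strictly convex in the metrics
$c_S^{-2}dx^2$ and $c_P^{-2}dx^2$. For example, $\psi=|x-x^0|^2$ is admissible if
both functions satisfy the Herglotz inequality $(x-x^0)\cdot\nabla c<c$.

Our first result is the following. The index $j=1,2$ refers to two media with the
same density.

\begin{theorem}\label{T1}
Let $(\rho,\lambda_j,\mu_j,\bC_j)$ satisfy (\ref{1.3}), let
$\bC_j\in C^\infty(\overline\Omega)$, and let the two media coincide near
$\partial\Omega$. Assume that the first medium satisfies Condition \ref{cond}. If
\begin{equation}\label{1.5}
\Lambda_1g^*=\Lambda_2g^*\quad\mbox{on }(0,T)\times\Gamma,
\end{equation}
then $\lambda_1=\lambda_2$, $\mu_1=\mu_2$ and $\bC_1=\bC_2$ in $\Omega$.
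\end{theorem}

Theorem \ref{T1} is proved in Sections \ref{S2}--\ref{S5}.

The stiffness may jump across the boundary of a lesion. For constant viscosity we
need no regularity of $\bC$ at all. Below $\bC_1-\bC_2$ is extended by zero, and
$$
\delta=\sup\{\|(\Lambda_1-\Lambda_2)(t^3g)\|_{L^2(0,T;H^{-1/2}(\partial\Omega))};\
\|g\|_{H^{1/2}(\partial\Omega)}=1\}.
$$

\begin{theorem}\label{T2}
Let two media satisfy (\ref{1.3}) with the same constants $\rho,\lambda,\mu$, and
let $\|\bC_j\|_{L^\infty(\Omega)}\le M_0$.

{\rm (i)} Suppose that either $\Gamma=\partial\Omega$, or $\bC_1=\bC_2$ near
$\partial\Omega$. Then (\ref{1.5}) implies $\bC_1=\bC_2$ almost everywhere.

{\rm (ii)} Suppose that $0<s'<s$ and $\|\bC_1-\bC_2\|_{H^s(\R^3)}\le M_0$. There is
a constant $C$, depending only on $\Omega,T,\rho,\lambda,\mu,M_0,s,s'$, such that
$$
\|\bC_1-\bC_2\|_{L^2(\Omega)}\le C|\log\delta|^{-s'}\quad\mbox{if }0<\delta\le1/2.
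$$
\end{theorem}

Piecewise smooth tensors are covered by (ii) with $s<1/2$. The proof of Theorem
\ref{T2} is in Section \ref{S6}.

Concerning earlier work on viscoelastic coefficients, Yamamoto, Zhang and Zhao
\cite{YZZ} obtain H\"older stability for five coefficients from finitely many
measurements and interior data at a fixed time. The closest results with boundary
data only are due to Qiu, Fu and Xu \cite{QFX} and to Qiu, Fu, Ye and Zhou
\cite{QFYZ}. The first paper determines one viscosity coefficient over a known
constant elastic background. The second determines a time-dependent viscosity and
an elastic coefficient in the scalar equation, from the displacement-to-traction map
on the whole boundary, when the viscous metric is simple.

For isotropic elastic bodies without viscosity we refer to Nakamura and Uhlmann
\cite{NU}, Eskin and Ralston \cite{ER}, and Stefanov, Uhlmann and Vasy \cite{SUV}.
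The last paper uses convex foliations as in Condition \ref{cond}. Global uniqueness
in the isotropic case was proved recently by OpenAI \cite{OA}, Diao and Durdiev
\cite{DD}, and Diao, Dong, Durdiev and Zhou \cite{DDDZ}. For general anisotropy,
C\^arstea, Honda and Nakamura \cite{CHN} treat piecewise constant tensors.
Ilmavirta, Salo, Schl\"uter and Windisch \cite{ISSW} determine the boundary values
of generic tensors, and describe interior uniqueness as a conjecture. We do not know
of a published theorem which determines an arbitrary smooth tensor in the interior.
Our proofs need positive viscosity and say nothing about the purely elastic problem.
We also do not treat an unknown density, or a rough $\bC$ together with a variable
viscosity.

After the Laplace transform in time, $\bC$ becomes a perturbation of size $1/z$ of
the Lam\'e operator with spectral parameter $z$. There are two main difficulties.
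\begin{itemize}
\item Some tensors are detected only by the conversion of P waves into S waves.
Thus one cannot fix a Fourier variable and pass to a high frequency limit, as
Sylvester and Uhlmann \cite{SU} do.
\item For variable viscosity, exponential solutions with linear phases are not
available.
\end{itemize}
We multiply the difference of the two media by $e^{\tau\psi}$ and select a point of
phase space where this product is largest. Since $\psi$ is convex, a Carleman
estimate provides exact solutions whose product is concentrated at that point. After
rescaling we arrive at an algebraic problem at a nonzero complex frequency, and this
problem has only the trivial solution. The use of an exponential weight at a convex
surface is inspired by Uhlmann and Vasy \cite{UV}. Our solutions combine Gaussian
beams (Ralston \cite{R}) with H\"ormander's duality argument \cite{H}, in the manner
of the peak sections of Tian \cite{Ti}.

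\section{Proof of Theorem \ref{T1}}\label{S2}

In this section we pass from (\ref{1.5}) to an orthogonality relation. Only
(\ref{1.3}) is used, so the results also apply to Theorem \ref{T2}. The Carleman
estimate and two other lemmata are proved in Section \ref{S7}.

We introduce the operator and the symmetric bilinear form
$$
P(z)=\rho z-L_{\bV}-z^{-1}L_{\bC},\quad
a_z(u,v)=\int_\Omega\big(\rho z\,u\cdot v+(\bV+z^{-1}\bC)\be(u):\be(v)\big)dx.
$$
Let $d(z)=\dist(z,(-\infty,0])$. For $p,q\ge0$ we have $|zp+q|\ge q\,d(z)/|z|$.
By Korn's inequality there is $d_0\ge1$ such that, for $z$ in the connected set
$\mathcal Z=\{d(z)>d_0\}$,
$$
\|u\|_{H^1}^2\le C\frac{|z|}{d(z)}\,|a_z(u,\overline u)|,\qquad u\in H^1_0(\Omega).
$$
Hence $P(z):H_0^1\to H^{-1}$ has a holomorphic inverse $\mathcal G(z)$ on
$\mathcal Z$. We define $N(z):H^{1/2}(\partial\Omega)\to H^{-1/2}(\partial\Omega)$
by $\langle N(z)u,v\rangle=a_z(u,v)$, where $P(z)u=0$ in $\Omega$. Then
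\begin{equation}\label{2.1}
\|\mathcal G(z)\|\le C|z|/d(z),\qquad \|N(z)\|\le C|z|^3/d(z).
\end{equation}
If (\ref{1.1}), (\ref{1.2}) is solved for all $t>0$ with the input $h(t)g(x)$, the
Laplace transform of the traction is $z\widehat h(z)N(z)g$.

The next argument is taken from Kian, Li, Liu and Yamamoto \cite{KLLY}.

\begin{proposition}\label{P21}
Equality (\ref{1.5}) implies
\begin{equation}\label{2.2}
\langle(N_1(z)-N_2(z))g,g'\rangle=0,\qquad z\in\mathcal Z,\quad
g,g'\in C_0^\infty(\Gamma).
\end{equation}
\end{proposition}

{\bf Proof.} We write $\Lambda(h_jg_j)$ as an inverse Laplace integral over
$\re z=2d_0$. For $t>\max\operatorname{supp}h_j$, estimate (\ref{2.1}) allows us to
move the contour to the rays $2d_0+\R_+e^{\pm2\pi i/3}$. So $\Lambda(h_jg_j)$ is
analytic for these $t$. Before time $t_2$ only the first term of (\ref{1.4}) acts.
Therefore $(\Lambda_1-\Lambda_2)(h_1g_1)$ vanishes on $\Gamma$ for $t<t_2$, and by
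analyticity for all $t$. We subtract this term and repeat the argument. Taking the
Laplace transform, we find $(N_1(z)-N_2(z))g_j=0$ on $\Gamma$ for every $j$, first
for large $\re z$ and then in $\mathcal Z$. Density gives (\ref{2.2}).
$\blacksquare$

We set
$$
I(u_1,u_2)=\int_\Omega\big(z(\bV_1-\bV_2)+\bC_1-\bC_2\big)\be(u_1):\be(u_2)\,dx.
$$
To transfer (\ref{2.2}) into the interior one would normally use unique continuation,
as in Ammari and Uhlmann \cite{AU}. We have no such theorem for the anisotropic
operator $P(z)$. An approximate version for large $z$ will be enough.

\begin{proposition}\label{P22}
Assume (\ref{2.2}). Let the two media coincide outside a compact set
$K\subset\Omega$ such that $\Omega\setminus K$ is connected, and let
$U\subset\Omega$ be a neighborhood of $K$. Then for every $M>0$
$$
|I(u_1,u_2)|\le C_Me^{-M|z|^{1/2}}\|u_1\|_{H^1(U)}\|u_2\|_{H^1(U)}
$$
whenever $z\in\mathcal Z$ and $P_j(z)u_j=0$ in $U$.
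\end{proposition}

{\bf Proof.} We call a quantity {\it negligible} if it is $O(e^{-M|z|^{1/2}})$ for
every $M$. Let $\widetilde\Omega$ be the union of $\Omega$ and a small ball which is
centered on $\Gamma$ and meets $\partial\Omega$ only in $\Gamma$. We extend
$\rho,\lambda_j,\mu_j$ smoothly, in the same way for both media, and extend $\bC_j$
by zero. Let $D$ be the difference of the Dirichlet inverses of $P_1(z)$ and $P_2(z)$
in $\widetilde\Omega$. It is symmetric, its norm from $H^{-1}$ to $H^1_0$ is
$O(|z|)$, and
\begin{equation}\label{2.3}
P_1(z)Df=0\quad\mbox{in }\widetilde\Omega\setminus K\quad
\mbox{for all }f\in H^{-1}(\widetilde\Omega).
\end{equation}

Fix a ball $B\Subset\widetilde\Omega\setminus\overline\Omega$, and let $h\in H^{-1}$
be supported in $B$. Solve $P_1(z)v=h$ in $H^1_0(\widetilde\Omega)$, and replace $v$
inside $\Omega$ by the solution for $P_2(z)$ with the same trace. By (\ref{2.2}) the
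new function solves $P_2(z)v=h$. Thus $Dh=0$ in $B$. By (\ref{2.3}) and Lemma
\ref{L2}, $Dh$ is negligible in $H^1_{loc}(\widetilde\Omega\setminus K)$, uniformly
for $\|h\|_{H^{-1}}\le1$.

Next let $\|f\|_{H^{-1}}\le1$, with support in a fixed compact subset of
$\Omega\setminus K$. Since $\langle Df,h\rangle=\langle f,Dh\rangle$, the function
$Df$ is negligible in $H^1_{loc}(B)$. By Lemma \ref{L2} again, it is negligible in
$H^1_{loc}(\widetilde\Omega\setminus K)$. Finally take $\kappa\in C_0^\infty(U)$
equal to $1$ near $K$, and put $f_j=P_j(z)(\kappa u_j)$. These distributions are
supported in $\operatorname{supp}\nabla\kappa$, and
$$
\langle Df_1,f_2\rangle=\langle\kappa u_1,f_2\rangle-\langle f_1,\kappa u_2\rangle
=-z^{-1}I(u_1,u_2).
$$
This proves the proposition. $\blacksquare$

\section{Pairs of plane waves}\label{S3}

In this section $0<c_S<c_P$ are constants, and
$$
A(\zeta)=c_S^2(\zeta\cdot\zeta)I+(c_P^2-c_S^2)\,\zeta\otimes\zeta,\qquad\zeta\in\C^3.
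$$
A {\it plane wave} of speed $c$ is a pair $(\zeta,b)$, where $b=\zeta$ if $c=c_P$,
and $b=\zeta\times q$ with some $q\in\C^3$ if $c=c_S$. Then
$A(\zeta)b=c^2(\zeta\cdot\zeta)b$. The {\it strain} of the wave is $E=b\odot\zeta$.
For $\eta\in\C^3\setminus\{0\}$ and $c_1,c_2\in\{c_S,c_P\}$ we define
$$
H(\eta;c_1,c_2)=\{(\zeta_1,\zeta_2);\ \zeta_1+\zeta_2=\eta,\ \
c_1^2\,\zeta_1\cdot\zeta_1=c_2^2\,\zeta_2\cdot\zeta_2\},
$$
and denote the common value of $c_j^2\zeta_j\cdot\zeta_j$ by $\sigma$. In the
variable $\zeta_1$ this is a plane if $c_1=c_2$, and a quadric with nondegenerate
quadratic part otherwise. So it is irreducible, and the gradient of its equation
vanishes at no more than one point.

\begin{proposition}\label{P31}
Let $\eta\in\C^3\setminus\{0\}$. Let $\bG,\bG'$ be complex tensors, with $\bG'$
isotropic. Suppose that, for each of the four choices of $(c_1,c_2)$,
\begin{equation}\label{3.1}
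(\sigma\bG'+\bG)E_1:E_2=0
\end{equation}
for all plane waves $(\zeta_j,b_j)$ of speed $c_j$ with $(\zeta_1,\zeta_2)$ in a
Zariski dense subset of $H(\eta;c_1,c_2)$. Then $\bG'=\bG=0$.
\end{proposition}

{\bf Proof.} The left side of (\ref{3.1}) is polynomial, so it vanishes on all of
$H(\eta;c_1,c_2)$. We write $\zeta_1=\eta/2+\theta$ and $\zeta_2=\eta/2-\theta$. For
$c_1=c_2$ the surface is the plane $\theta\cdot\eta=0$, which contains a vector with
$\theta\cdot\theta\ne0$. We replace this vector by $t\theta$. The coefficient of
$t^6$ in (\ref{3.1}) gives $\bG'(b\odot\theta):(b\odot\theta)=0$ for $b=\theta$ and
for all $b$ with $b\cdot\theta=0$. Hence both Lam\'e coefficients of $\bG'$ vanish.

Define the matrix $g(\theta)$ by
$b_2\cdot g(\theta)b_1=\bG(b_1\odot\zeta_1):(b_2\odot\zeta_2)$ for all
$b_1,b_2\in\C^3$. Outside the four surfaces, $A(\zeta_1)$ and $A(\zeta_2)$ have no
common eigenvalue. There the equation
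\begin{equation}\label{3.2}
A(\zeta_2)Y-YA(\zeta_1)=g(\theta)
\end{equation}
has a unique solution $Y(\theta)$, which is rational and holomorphic. Let
$\Pi_{c_P}(\zeta)=\zeta\otimes\zeta/(\zeta\cdot\zeta)$ and $\Pi_{c_S}=I-\Pi_{c_P}$.
Then
\begin{equation}\label{3.3}
Y=\sum_{c_1,c_2}\frac{\Pi_{c_2}(\zeta_2)\,g(\theta)\,\Pi_{c_1}(\zeta_1)}
{c_2^2\,\zeta_2\cdot\zeta_2-c_1^2\,\zeta_1\cdot\zeta_1}.
\end{equation}
By (\ref{3.1}) each numerator vanishes where its denominator does, provided that
$\sigma\ne0$. So $Y$ is holomorphic outside a finite set and the set
$\{\zeta_1\cdot\zeta_1=\zeta_2\cdot\zeta_2=0\}$. The latter is the intersection of
two different irreducible quadrics and has codimension two. It follows that $Y$ is a
polynomial. If $\theta\cdot\theta\ne0$ and $\theta\cdot\eta\ne0$, then (\ref{3.3})
gives $Y(t\theta)=O(t)$ as $t\to\infty$. Thus $Y=Y_1(\theta)+Y_0$ with $Y_1$ linear.
Since $g(-\theta)=g(\theta)^T$, uniqueness in (\ref{3.2}) gives
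$Y(-\theta)=-Y(\theta)^T$. So $Y_1$ is symmetric and $Y_0$ is antisymmetric.

We shall use twice that an array which is symmetric in two indices, and antisymmetric
in one of them and a third index, is zero. The cubic terms of (\ref{3.2}) say that
$Y_1(\theta)$ commutes with $\theta\otimes\theta$. Hence
$Y_1(\theta)\theta=(v\cdot\theta)\theta$ for some $v\in\C^3$. The observation just
made, applied to $Y_1(\theta)-(v\cdot\theta)I$, gives $Y_1(\theta)=(v\cdot\theta)I$.
The quadratic terms of (\ref{3.2}) now read
\begin{multline}\label{3.4}
\tfrac12\bG(b\odot\theta):(b\odot\theta)
=c_S^2(b\cdot b)(v\cdot\theta)(\eta\cdot\theta)\\
+(c_P^2-c_S^2)(b\cdot\theta)\big((v\cdot\theta)(\eta\cdot b)-\theta\cdot Y_0b\big)
\end{multline}
for all $b,\theta$. The left side is symmetric in $b$ and $\theta$. For real
orthonormal $b,\theta$ we obtain
$(v\cdot\theta)(\eta\cdot\theta)=(v\cdot b)(\eta\cdot b)$. Therefore $v\odot\eta$ is
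a multiple of $I$. Its rank is at most two, so $v=0$. Then the right side of
(\ref{3.4}) is antisymmetric in $b$ and $\theta$, and both sides vanish. This means
$G_{ijkl}=-G_{kjil}$, and the same observation gives $\bG=0$. $\blacksquare$

The pairs with $c_1\ne c_2$ cannot be omitted. Indeed, if $v\cdot\eta=0$, the tensor
$I\otimes(v\odot\eta)+(v\odot\eta)\otimes I$ annihilates every pair with $c_1=c_2$.

\section{Solutions concentrated at a point}\label{S4}

Here we consider one medium with smooth coefficients in the closure of
$B_{3r}=\{|x|<3r\}$. Let $c$ be one of the functions $c_S,c_P$. All limits are taken
along a sequence $\tau\to\infty$, on which we are given numbers $k$, vectors
$y,\theta\in\R^3$ and real functions $\varphi$ such that
\begin{equation}\label{4.1}
\begin{gathered}
k\ge\tau,\qquad\log k=o(\tau),\qquad\epsilon:=\tau/k\to\epsilon_*,\qquad y\to0,\\
\theta\to\theta_*,\qquad\varphi(y)=0,\qquad
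\varphi\to\varphi_*\ \mbox{ in }C^\infty(\overline{B_{3r}}).
\end{gathered}
\end{equation}
We assume that $\varphi_*$ has no critical points in $\overline{B_{3r}}$, and that
its Hessian there is positive definite in both metrics $c_S^{-2}dx^2$ and
$c_P^{-2}dx^2$. We set
$$
\zeta=\epsilon\nabla\varphi(y)+i\theta,\qquad\sigma=c(y)^2\zeta\cdot\zeta,\qquad
z=k^2\sigma,
$$
denote the limits of $\zeta,\sigma$ by $\zeta_*,\sigma_*$, and assume
$\sigma_*\ne0$.

Let $\gamma$ be a short geodesic of $c^{-2}dx^2$ through $y$. If $\epsilon_*=0$, its
direction is $\theta$. If $\epsilon_*>0$, its direction is a fixed real vector whose
product with $\zeta_*$ is not zero.

\begin{proposition}\label{P41}
Let $l\in\mathbb N$, and let $E$ be the strain of a plane wave $(\zeta_*,b)$ of speed
$c(0)$. For every sufficiently small $r'>0$ and all large $\tau$, there is a smooth
solution of $P(z)u=0$ in $B_{2r}$ such that in $B_r$
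$$
|u|+|\nabla u|\le Ce^{\tau\varphi},\qquad
\be(u)=e^{k\Phi}\mathcal E+e^{\tau\varphi}\mathcal R,\qquad
\|\mathcal R\|_{C^l(B_r)}\le k^{-l}.
$$
The functions $\Phi$ and $\mathcal E$ converge in $C^\infty(\overline{B_{r'}})$ and
$C_0^\infty(B_{r'})$ respectively. They satisfy $\Phi(y)=0$, $\nabla\Phi(y)=\zeta$,
$\mathcal E(y)\to E$ and
\begin{equation}\label{4.2}
\re\Phi-\epsilon\varphi\le-C^{-1}\big(\epsilon|x-y|^2+\dist(x,\gamma)^2\big)
\quad\mbox{in }B_{r'}.
\end{equation}
The limit of $\Phi$ depends on the sequence (\ref{4.1}) only through its limits.
\end{proposition}

{\bf Proof.} We use Fermi coordinates $(s,x')\in\R\times\R^2$ along $\gamma$,
centered at $y$. In these coordinates the metric is Euclidean up to $O(|x'|^2)$, and
the component $\zeta_s$ of $\zeta=(\zeta_s,\zeta')$ stays away from zero. So the
eikonal equation $c^2\nabla\Phi\cdot\nabla\Phi=\sigma$ can be solved for
$\partial_s\Phi$ near $\zeta$. We fix a large integer $n$, take $\Phi$ to be a
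polynomial of degree $n$ in $x'$, and impose this equation up to $O(|x'|^{n+1})$.
The result is a closed system of ordinary differential equations in $s$ for the
coefficients of $\Phi$. With the initial data given below, it has a solution on a
fixed interval, which depends smoothly on the parameters. We put
$f=\re\Phi-\epsilon\varphi$. In both cases $f$ and $\nabla f$ vanish at $y$.

{\bf Case 1: $\epsilon_*>0$.} We prescribe $\Phi(0,x')=\zeta'\cdot x'$. Differentiation
of the eikonal equation shows that the Hessian of $\Phi$ at $y$ annihilates $\zeta$.
Its $x'$ block is zero and $\zeta_s\ne0$, so the whole Hessian is zero. Now
(\ref{4.2}) follows from the convexity of $\varphi$.

{\bf Case 2: $\epsilon_*=0$.} We prescribe $\Phi(0,x')=\zeta'\cdot x'-|x'|^2/2$. Let
$\Phi_0,\Phi_1,\Phi_2$ be the value, the gradient and the Hessian of $\Phi$ in $x'$
at $(s,0)$. The first equations of the system are
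$$
\dot\Phi_0^2+\Phi_1\cdot\Phi_1=\sigma,\qquad\dot\Phi_0\dot\Phi_1+\Phi_2\Phi_1=0.
$$
By the choice of $\gamma$ we have $\Phi_1(0)=\zeta'=O(\epsilon)$. Hence
$\Phi_1,\dot\Phi_1=O(\epsilon)$ and $\ddot\Phi_0=O(\epsilon^2)$. Since $\varphi$ is
strictly convex along $\gamma$, we obtain in a small fixed neighborhood of $y$
$$
f(s,0)\le-C^{-1}\epsilon s^2,\qquad|\nabla_{x'}f(s,0)|\le C\epsilon|s|,\qquad
\nabla^2_{x'}f\le-\tfrac12I.
$$
Thus $f\le-C^{-1}\epsilon s^2+C\epsilon|s||x'|-|x'|^2/4$. As $\epsilon\to0$, this
gives (\ref{4.2}).

Next we construct the amplitude. Let
$\widetilde P=\rho z-(\lambda+3\mu)\Delta+L_{\bV}$. With $1/k$ as the small parameter,
the term $z^{-1}L_{\bC}$ is of lower order. So $k^{-4}P(z)\widetilde P$ has the scalar
principal symbol
$$
p(x,\zeta)=\rho^2(\sigma-c_S^2\,\zeta\cdot\zeta)(\sigma-c_P^2\,\zeta\cdot\zeta),
$$
and we have a finite expansion
$$
e^{-k\Phi}k^{-4}P(z)\widetilde Pe^{k\Phi}
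=p(x,\nabla\Phi)+k^{-1}\big(\nabla_\zeta p(x,\nabla\Phi)\cdot\nabla+q_1\big)
+\sum_{j\ge2}k^{-j}q_j.
$$
Here $q_1$ is a matrix and the other $q_j$ are differential operators. The first term
is $O(|x'|^{n+1})$. Since $\sigma_*\ne0$, only one factor of $p$ vanishes at
$(y,\zeta)$. Hence the coefficient of $\partial_s$ in the second term is not zero.
We can therefore solve the transport equations for $b_0,\dots,b_n$ successively, up to
$O(|x'|^{n+1})$, by polynomials in $x'$. The value $b_0(y)$ is free. The principal
symbol of $k^{-2}\widetilde P$ at $(0,\zeta_*)$ multiplies $b$ by the nonzero number
$\pm(\lambda+\mu)\zeta_*\cdot\zeta_*$. We take $b_0(y)$ to be $b$ divided by this
number, and put
$$
u^0=k^{-3}\widetilde P\Big(\kappa e^{k\Phi}\sum_{j=0}^nk^{-j}b_j\Big),
$$
where $\kappa\in C_0^\infty(B_{r'})$ equals $1$ near $0$. Then
$\be(u^0)=e^{k\Phi}\mathcal E$ with $\mathcal E$ as stated. By (\ref{4.2}),
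$|x'|^{n+1}e^{kf}=O(k^{-(n+1)/2})$. On the support of $\nabla\kappa$ we have
$e^{kf}\le e^{-\tau/C}$, which is smaller than any power of $1/k$ by (\ref{4.1}).
Consequently
\begin{equation}\label{4.3}
\|e^{-\tau\varphi}P(z)u^0\|_{C^m}\le C_{m,n}k^{1+m-n/2},\qquad m=0,1,\dots
\end{equation}

It remains to correct $u^0$. By Lemma \ref{L1}(a), the functional
$$
e^{\tau\varphi}P(z)v\longmapsto-\int P(z)u^0\cdot v\,dx,\qquad v\in C_0^\infty(B_{2r}),
$$
has norm at most $C\|e^{-\tau\varphi}P(z)u^0\|_{L^2}$ with respect to $H^{-1}(\R^3)$.
The Hahn--Banach theorem gives $u^1$ such that $P(z)(u^0+u^1)=0$ in $B_{2r}$ and
$\|e^{-\tau\varphi}u^1\|_{H^1(B_{2r})}\le Ck^{1-n/2}$. For large $z$ the tensor
$\bV+z^{-1}\bC$ is uniformly elliptic. Interior elliptic estimates and (\ref{4.3})
then give $\|e^{-\tau\varphi}u^1\|_{C^{l+1}(B_r)}\le Ck^{m(l)-n/2}$, where $m(l)$ does
not depend on $n$. For large $n$ the function $u=u^0+u^1$ has the required
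properties. $\blacksquare$

\section{End of the proof}\label{S5}

Suppose that the two media in Theorem \ref{T1} are different.

{\bf Step 1. A convex point.} Let $K_0$ be the support of
$(\bV_1-\bV_2,\bC_1-\bC_2)$. Let $K$ be the complement of the unbounded component of
$\R^3\setminus K_0$. Since $\partial\Omega$ is connected, $K$ is a compact subset of
$\Omega$ and $\Omega\setminus K$ is connected. So Proposition \ref{P22} applies.

After replacing $\psi$ by $e^{\beta\psi}$ with large $\beta$, its Hessian is positive
definite in both metrics of the first medium. Its maximum over $K$ is attained at a
point of $\partial K\subset K_0$, which we take as the origin. This point is not
isolated in $K_0$, so it is not a strict local minimum, and $\nabla\psi(0)\ne0$. The
two media agree to infinite order at $0$. We replace $\psi$ by
$\psi-\psi(0)-\delta_0|x|^2$ with small $\delta_0>0$. Then
\begin{equation}\label{5.1}
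\psi(0)=0,\qquad\psi\le-\delta_0|x|^2\quad\mbox{on }K.
\end{equation}
Moreover, in some ball $\overline{B_{3r}}\subset\Omega$ the function $\psi$ has no
critical points and has positive definite Hessian in all four metrics.

{\bf Step 2. Rescaling in phase space.} We set
$$
\bF'=e^{\tau\psi}(\bV_1-\bV_2),\qquad\bF=e^{\tau\psi}(\bC_1-\bC_2),\qquad
k(\xi)=(\tau^2+|\xi|^2)^{1/2}.
$$
We fix $\chi\in C_0^\infty(\R^3)$ equal to $1$ on the unit ball, write $D=-i\nabla$,
and define
\begin{equation}\label{5.2}
\mathcal N=\sup_{y,\xi\in\R^3}\Big|\Big[\chi\Big(\frac{D-\xi}{\sqrt{k(\xi)}}\Big)
\big(k(\xi)^2\bF',\bF\big)\Big](y)\Big|.
\end{equation}
By (\ref{5.1}), the derivatives of order $m$ of $\bF'$ and $\bF$ are $O(\tau^m)$. Using
$m=3$ if $k(\xi)\ge2\tau$ and $m=0$ otherwise, we see that the quantity under the
supremum is at most $C\tau^3/k(\xi)$. In particular $0<\mathcal N<\infty$. For given
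$y,\xi$ and $k=k(\xi)$ we put
\begin{equation}\label{5.3}
(\bS',\bS)(X)=\mathcal N^{-1}e^{-i\xi\cdot X/\sqrt k}\,(k^2\bF',\bF)(y+X/\sqrt k).
\end{equation}
Lemma \ref{L3} gives constants $l_0$ and $C$, independent of $\tau,y,\xi$, such that
\begin{equation}\label{5.4}
|\langle(\bS',\bS),\phi\rangle|\le C|\phi|_{l_0},\qquad
|\phi|_{l}:=\sum_{|\alpha|\le l}\sup_X(1+|X|)^l|\partial^\alpha\phi(X)|.
\end{equation}

Let $a>0$. Since $0\in K_0$, there is a test function $\phi_0$ supported in
$\{\psi>-a\}$ whose pairing with $(\bV_1-\bV_2,\bC_1-\bC_2)$ is not zero. We use
(\ref{5.4}) with $y=\xi=0$ and $\phi(X)=(e^{-\tau\psi}\phi_0)(X/\sqrt\tau)$, and get
$\mathcal N\ge\tau^{-C}e^{-a\tau}$ for large $\tau$. As $a$ is arbitrary,
\begin{equation}\label{5.5}
\mathcal N\ge e^{-o(\tau)}.
\end{equation}

From now on $y,\xi$ are chosen so that at least half of the supremum (\ref{5.2}) is
attained. Then $k\le C\tau^3/\mathcal N$, and so $\log k=o(\tau)$. By (\ref{5.4})
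there is a sequence $\tau\to\infty$ along which $(\bS',\bS)$ tends to a tempered
distribution $(\bS'_*,\bS_*)$. Since $|\chi(D)(\bS',\bS)(0)|\ge1/2$,
\begin{equation}\label{5.6}
(\bS'_*,\bS_*)\ne0.
\end{equation}
It follows that $y\to0$. Otherwise (\ref{5.1}) and (\ref{5.5}) would force
$(\bS',\bS)$ to tend to zero locally uniformly along a subsequence. We may also assume
that $\epsilon=\tau/k\to\epsilon_*$ and $-\xi/k\to\theta_*$. Since
$\epsilon_*^2+|\theta_*|^2=1$,
$$
\eta_*:=\epsilon_*\nabla\psi(0)+i\theta_*\ne0.
$$

{\bf Step 3. Two solutions.} For $j=1,2$ we choose one of the functions $c_S,c_P$ of
the $j$-th medium, and denote its value at $y$ by $c_j$. We fix $\Xi\in\R^3$ and a
rotation $R\in SO(3)$ close to $I$, and set
\begin{gather*}
\theta=-(\xi+\sqrt k\,\Xi)/k,\qquad\eta=\epsilon\nabla\psi(y)+i\theta,\qquad
\mathcal M=(c_1^{-1}I+c_2^{-1}R)^{-1},\\
\zeta_1=c_1^{-1}\mathcal M\eta,\qquad\zeta_2=c_2^{-1}R\mathcal M\eta,\qquad
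\sigma=\mathcal M\eta\cdot\mathcal M\eta,\qquad z=k^2\sigma.
\end{gather*}
Then $\zeta_1+\zeta_2=\eta$ and $c_j^2\zeta_j\cdot\zeta_j=\sigma$. Limits are again
marked by a star. They do not depend on $\Xi$. With $\alpha=c_2/(c_1+c_2)$ and
$\ell=(c_1^{-1}\mathcal M-\alpha I)\nabla\psi(y)$, we define
$$
\varphi_1=\alpha(\psi-\psi(y))+\ell\cdot(x-y),\qquad
\varphi_2=\psi-\psi(y)-\varphi_1.
$$
The matrix $\mathcal M$ is real, so $\re\zeta_j=\epsilon\nabla\varphi_j(y)$. Also
$|\ell|\le C|R-I|$. Hence, for $R$ close to $I$, both weights have the properties
required in Section \ref{S4}.

If $\theta_*=0$, then $\sigma_*>0$. If $\theta_*\ne0$, we require in addition that
$R\ne I$, that $\theta_*$ is not parallel to the unit axis $\omega$ of $R$, and that
\begin{equation}\label{5.7}
\mathcal M_*\nabla\psi(0)\cdot\mathcal M_*\theta_*\ne0.
\end{equation}
Such rotations are dense near $I$. Indeed
$\mathcal M_*^T\mathcal M_*=pI+q\,\omega\otimes\omega$, where $p$ and $q\ne0$ depend
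only on the angle, and $(\omega\cdot\nabla\psi(0))(\omega\cdot\theta_*)$ is a
nonconstant analytic function of $\omega$. By (\ref{5.7}), $|\im z|\ge k\tau/C$.
Moreover $\im\sigma_*\ne0$ if $\epsilon_*>0$, and $\sigma_*<0$ if $\epsilon_*=0$.
Thus in all cases $\sigma_*\ne0$, and $z\in\mathcal Z$ for large $\tau$.

Let $E_j$ be the strain of any plane wave $(\zeta_{j*},b_j)$ of speed $c_{j*}$. We
apply Proposition \ref{P41} to the $j$-th medium with $l=l_0+1$, and obtain $u_j$ with
phase $\Phi_j$. If $\epsilon_*=0$, the two geodesics through $y$ have the limit
directions $\mathcal M_*\theta_*$ and $R\mathcal M_*\theta_*$, which are not parallel.
So for small $r'$, in either case, (\ref{4.2}) gives
\begin{equation}\label{5.8}
\re(\Phi_1+\Phi_2)-\epsilon(\psi-\psi(y))\le-C^{-1}|x-y|^2\quad\mbox{in }B_{r'}.
\end{equation}

{\bf Step 4. Orthogonality.} Let $\kappa\in C_0^\infty(B_r)$ equal $1$ on $B_{r/2}$.
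By (\ref{5.1}) the set $U=B_{r/2}\cup\{x\in\Omega;\ \psi<-\delta_0r^2/8\}$ is a
neighborhood of $K$. There is $a_0>0$ such that, for $R$ close to $I$ and large $\tau$,
$$
\varphi_j\le a_0\ \mbox{ on }K\cap B_r,\qquad
\varphi_j\le-4a_0\ \mbox{ on }U\cap(B_r\setminus B_{r/2}).
$$
The function $\widetilde u_j=\kappa u_j-\mathcal G_j(z)\big(1_UP_j(z)(\kappa u_j)\big)$
solves $P_j(z)\widetilde u_j=0$ in $U$. By (\ref{2.1}) and $\log k=o(\tau)$, it differs
from $\kappa u_j$ by $O(e^{-3a_0\tau})$ in $H^1(\Omega)$. Its norm is at most
$e^{C\tau}$. We apply Proposition \ref{P22} to $\widetilde u_1,\widetilde u_2$ with
large $M$ and find
$$
\int_\Omega\kappa^2\big(z(\bV_1-\bV_2)+\bC_1-\bC_2\big)\be(u_1):\be(u_2)\,dx
=O(e^{-a_0\tau}).
$$
With $x=y+X/\sqrt k$, the left side is
$\mathcal Nk^{-3/2}e^{-\tau\psi(y)}\langle\sigma\bS'+\bS,\Theta\rangle$, where
$$
\Theta(X)=\kappa^2e^{i\xi\cdot(x-y)}e^{-\tau(\varphi_1+\varphi_2)}\,
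\be(u_1)\otimes\be(u_2).
$$
By (\ref{5.5}) and $y\to0$, the factor in front is at least $e^{-o(\tau)}$. Therefore
\begin{equation}\label{5.9}
\langle\sigma\bS'+\bS,\Theta\rangle\to0.
\end{equation}

The terms of $\Theta$ which contain $\mathcal R_1$ or $\mathcal R_2$ are
$O(k^{l_0-l})$ in the norm $|\cdot|_{l_0}$. Indeed each derivative in $X$, and each
factor $1+|X|$, costs at most $C\sqrt k$. In the remaining term the exponent vanishes
at $X=0$, and its gradient there is $-i\Xi$. By (\ref{5.8}) its real part is at most
$-|X|^2/C$. Its derivatives are bounded by fixed polynomials in $X$. Taylor's formula
now shows that
$$
\Theta\to e^{-i\Xi\cdot X-QX\cdot X}E_1\otimes E_2\quad\mbox{in the norm }|\cdot|_{l_0},
$$
where $\re Q$ is positive definite and $Q$ does not depend on $\Xi$. By (\ref{5.4})
and (\ref{5.9}), the Fourier transform of
$e^{-QX\cdot X}(\sigma_*\bS'_*+\bS_*)E_1:E_2$ vanishes at every $\Xi$. Thus
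\begin{equation}\label{5.10}
(\sigma_*\bS_*'+\bS_*)E_1:E_2=0\quad\mbox{in }\mathcal D'(\R^3).
\end{equation}

{\bf Step 5. Conclusion.} By (\ref{5.6}) there is a test function $\phi$ with
$(\bG',\bG):=\langle(\bS'_*,\bS_*),\phi\rangle\ne0$. The tensor $\bG'$ is isotropic.
By (\ref{5.10}) and continuity, (\ref{3.1}) holds at the point
$(\zeta_{1*},\zeta_{2*})$ of $H(\eta_*;c_{1*},c_{2*})$ for every rotation $R$ near
$I$. We write $R=\exp(v\times\cdot)$. By analytic continuation (\ref{3.1}) also holds
for small complex $v$. The derivative of $\zeta_{1*}$ at $v=0$ is a nonzero multiple
of $v\mapsto v\times\eta_*$, and has rank two. So these points form a Zariski dense
subset of the surface. This is true for all four choices of speeds, and Proposition
\ref{P31} gives $\bG'=\bG=0$. This contradiction proves Theorem \ref{T1}.
$\blacksquare$

\section{Proof of Theorem \ref{T2}}\label{S6}

After a scaling we may assume that $\rho=1$ and
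$\overline\Omega\subset\mathcal Q=(-\pi,\pi)^3$. We extend $\bC_j$ by zero, and write
$\widehat f(\xi)=\int e^{-i\xi\cdot x}f\,dx$. In this section the vectors $b$ of plane
waves are rescaled so that $|E|=1$.

\begin{proposition}\label{P61}
There is a constant $C$ with the following property. For each
$\eta\in\C^3\setminus\{0\}$ there are 21 pairs of plane waves, each on one of the
surfaces $H(\eta;c_1,c_2)$, such that $|\zeta_j|\le C|\eta|$,
$\re\sigma\ge|\eta|^2/C$, and
$$
|\bG|\le C\max|\bG E_1:E_2|\quad\mbox{for all complex tensors }\bG.
$$
The maximum is taken over these pairs.
\end{proposition}

{\bf Proof.} The function $\sigma$ is not constant on $H(\eta;c_1,c_2)$. Otherwise the
equation of this surface, which has a nonzero linear part in $\zeta_1$, would divide
an irreducible polynomial $\zeta_1\cdot\zeta_1-\mbox{const}$. A nonconstant polynomial
on an irreducible variety omits only finitely many values. Hence the smooth points
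with $\re\sigma>0$ form a nonempty open subset of the surface, which is Zariski dense.
By Proposition \ref{P31}, some 21 of the corresponding functionals
$\bG\mapsto\bG E_1:E_2$ are linearly independent. By the implicit function theorem,
these pairs extend continuously to nearby $\eta$. We conclude by compactness of the
sphere $|\eta|=1$ and by homogeneity. $\blacksquare$

For $\xi\in\R^3$ we set $\eta=(\tau,0,0)-i\xi$, $k=|\eta|\ge\tau$ and
$\bF=e^{\tau x_1}(\bC_1-\bC_2)$.

\begin{proposition}\label{P62}
Let $\tau$ be sufficiently large. For every $\xi$ and each of the 21 pairs, with
$z=\sigma$, there are solutions of $P_j(z)u_j=0$ in $\mathcal Q$ such that
$\|u_j\|_{H^1(\mathcal Q)}\le e^{Ck}$ and
\begin{equation}\label{6.1}
|\widehat\bF(\xi)|\le C\max|I(u_1,u_2)|+h(\xi),\qquad
\|h\|_{L^2(\R^3)}\le C\tau^{-1/4}\|\bF\|_{L^2}.
\end{equation}
\end{proposition}

{\bf Proof.} We first omit the index $j$. Following H\"ahner \cite{Ha}, we look for
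$u=e^{\zeta\cdot x}(b+v)$, where $v$ is a Fourier series on $\mathcal Q$ with
frequencies $p$ in a shifted lattice $\Z^3+\vartheta$. Write
$\be(u)=e^{\zeta\cdot x}\mathcal E$ and $\zeta_p=\zeta+ip$. Then $P(z)u=0$ if
$\widehat v(p)=z^{-1}(z-A(\zeta_p))^{-1}\widehat{\bC\mathcal E}(p)\zeta_p$. So it
suffices to solve
\begin{equation}\label{6.2}
\mathcal E=E+\mathcal K\bC\mathcal E,
\end{equation}
where $\mathcal K$ is the Fourier multiplier with symbol
$K(p)S=z^{-1}\zeta_p\odot(z-A(\zeta_p))^{-1}S\zeta_p$.

We split $K=K^0+K^\infty$ by a smooth cutoff, so that $K^0$ is supported in
$|p|\le2C_0k$ and $K^\infty$ in $|p|\ge C_0k$. For large $C_0$, ellipticity gives
$|\partial^\alpha K^\infty|\le C_\alpha k^{-2}|p|^{-|\alpha|}$. By Mikhlin's theorem
and transference to the torus,
\begin{equation}\label{6.3}
\|\mathcal K^\infty\|_{L^4(\mathcal Q)\to L^4(\mathcal Q)}\le Ck^{-2}
\end{equation}
for every $\vartheta$. With $m_c=z-c^2\zeta_p\cdot\zeta_p$ we have
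$$
(z-A(\zeta_p))^{-1}=\frac I{m_{c_S}}+\frac{\zeta_p\otimes\zeta_p}z
\Big(\frac{c_P^2}{m_{c_P}}-\frac{c_S^2}{m_{c_S}}\Big).
$$
Thus $|K^0|\le C(|m_{c_P}|^{-1}+|m_{c_S}|^{-1})$. Since $\re z\ge k^2/C$, we have
$|\re\zeta|\ge k/C$. Use cylindrical coordinates for $p+\im\zeta$ with axis
$\re\zeta$. They show that $p\mapsto m_c$ carries Lebesgue measure to a measure on $\C$
with density at most $C/k$. Hence, for $q=12/7$,
$$
\int_{\R^3}|K^0|^qdp\le Ck^{-1}\int_{|m|\le Ck^2}|m|^{-q}\,d\re m\,d\im m\le Ck^{3-2q}.
$$
By averaging we can choose $\vartheta\in[0,1)^3$ so that
\begin{equation}\label{6.4}
\|K^0\|_{\ell^2(\Z^3+\vartheta)}\le\|K^0\|_{\ell^q(\Z^3+\vartheta)}\le Ck^{-1/4}.
\end{equation}
In particular $\|\mathcal K^0\|_{L^2\to L^\infty}\le Ck^{-1/4}$. With (\ref{6.3}), this
shows that (\ref{6.2}) is solvable in $L^4(\mathcal Q)$ for large $\tau$, and
$$
\mathcal E=\sum_{m\ge0}(\mathcal K^0\bC)^mE+O(k^{-2})\quad\mbox{in }L^4(\mathcal Q).
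$$
The bound for $\|u\|_{H^1}$ follows from
$|\zeta_p||\widehat v(p)|\le\sqrt2\,|\zeta_p\odot\widehat v(p)|$.

We do this for both media and obtain
\begin{gather*}
I(u_1,u_2)=\sum_{m,l\ge0}J_{ml}+O(k^{-2}\|\bF\|_{L^2}),\\
J_{ml}=\int e^{-i\xi\cdot x}\,\bF(\mathcal K_1^0\bC_1)^mE_1:
(\mathcal K_2^0\bC_2)^lE_2\,dx.
\end{gather*}
Here $J_{00}=\widehat\bF(\xi)E_1:E_2$. The remainder is admissible in (\ref{6.1}),
because $\int k^{-4}d\xi=C/\tau$. For the other terms we need a majorant which does not
depend on the pair or on the shifts.

For $f$ supported in $\mathcal Q$ and $n\in\Z^3$, let $f^\sharp(n)$ be the supremum of
$|\widehat f|^2$ over the ball of radius $6$ about $n$. By Sobolev's inequality,
$\|f^\sharp\|_{\ell^1}\le C\|f\|^2_{L^2}$. We have
\begin{multline*}
(\mathcal K^0\bC)^mE=(2\pi)^{-3m}\sum_{p_1,\dots,p_m}e^{ip_m\cdot x}
K^0(p_m)\widehat\bC(p_m-p_{m-1})\cdots\\
\cdots K^0(p_2)\widehat\bC(p_2-p_1)K^0(p_1)\widehat\bC(p_1)E.
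\end{multline*}
So $J_{ml}$ is a sum over $p_1,\dots,p_m,p'_1,\dots,p'_l$, in which the integral over
$x$ contributes $\widehat\bF(\xi-p_m-p'_l)$, with $p_0=p_0'=0$. We apply the
Cauchy--Schwarz inequality to this sum, with all factors $K^0_j$ on one side. By
(\ref{6.4}), for $\xi\in n+[0,1)^3$,
$$
|J_{ml}|^2\le(C\tau^{-1/2})^{m+l}
\big(\bF^\sharp*(\bC_1^\sharp)^{*m}*(\bC_2^\sharp)^{*l}\big)(n).
$$
The sum of the right side over $n$ is at most
$C(CM_0^2\tau^{-1/2})^{m+l}\|\bF\|^2_{L^2}$. We take square roots and sum over
$m+l\ge1$. Proposition \ref{P61} then gives (\ref{6.1}). $\blacksquare$

We prove (i). If $\Gamma=\partial\Omega$, then $N_1(z)=N_2(z)$ by Proposition
\ref{P21}. Since
\begin{equation}\label{6.5}
I(u_1,u_2)=z\langle(N_1(z)-N_2(z))u_1,u_2\rangle,
\end{equation}
estimate (\ref{6.1}) gives $\|\bF\|_{L^2}\le C\tau^{-1/4}\|\bF\|_{L^2}$, and $\bF=0$.
If $\bC_1=\bC_2$ near $\partial\Omega$, we apply Proposition \ref{P22} with $K$ equal
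to $\Omega$ minus a thin collar. It gives $|I(u_1,u_2)|\le C_Me^{-2Mk}$ for every $M$.
By (\ref{6.1}), $\|\bF\|_{L^2}\le C_Me^{-M\tau}$ for large $\tau$. Since
$\|\bC_1-\bC_2\|_{L^2}\le e^{\pi\tau}\|\bF\|_{L^2}$, we get $\bC_1=\bC_2$.

We prove (ii). The Laplace transform of $\Lambda_j(t^3g)$ is $6z^{-3}N_j(z)g$. By
(\ref{2.1}) and Plancherel's theorem, $e^{-2d_0t}\Lambda_j(t^3g)$ is bounded in
$L^2(0,\infty;H^{-1/2})$ by $C\|g\|_{H^{1/2}}$. Splitting the Laplace integral at $T$,
we obtain
$$
\|N_1(z)-N_2(z)\|\le C|z|^3(\delta+e^{-T\re z/2}),\qquad\re z\ge4d_0.
$$
By (\ref{6.5}), $|I(u_1,u_2)|\le e^{Ck}(\delta+e^{-k^2/C})$. Let $L\ge\tau$. We use
(\ref{6.1}) for $|\xi|\le L$, and $\|\bF\|_{H^s}\le Ce^{C\tau}$ for $|\xi|>L$. For
large $\tau$ this yields
$$
\|\bC_1-\bC_2\|_{L^2}\le e^{C_1\tau}\big(e^{C_1L}\delta+e^{-\tau^2/C_1}+L^{-s}\big).
$$
For small $\delta$ we take $L=|\log\delta|/(2C_1)$ and $\tau=(s-s')(\log L)/C_1$. For
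the other values of $\delta$ the claim follows from the a priori bound. Theorem
\ref{T2} is proved. $\blacksquare$

\section{Appendix}\label{S7}

We prove here the three lemmata used above. We write
$\|v\|_{m}=\|(k^2-\Delta)^{m/2}v\|_{L^2(\R^3)}$. The coefficients satisfy (\ref{1.3})
near the closure of a bounded open set $\mathcal O$, and $|z|$ is comparable to $k^2$.

\begin{lemma}\label{L1}
Assume one of the following.

{\rm (a)} The function $\varphi\in C^\infty(\overline{\mathcal O})$ has no critical
points, its Hessian is positive definite in the metrics $c_S^{-2}dx^2$ and
$c_P^{-2}dx^2$, and $\tau\le k$.

{\rm (b)} We have $\varphi=e^{\beta\psi}$, where
$0\le\psi\in C^\infty(\overline{\mathcal O})$ has no critical points and $\beta$ is
large. Moreover $k=|z|^{1/2}$ and $\tau=Mk$ with a fixed $M\ge1$.

Then for large $\tau$ and all $v\in H^1$ supported in a fixed compact subset of
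$\mathcal O$,
\begin{equation}\label{7.1}
\|e^{\tau\varphi}v\|_{1}\le Ck\tau^{-1/2}\|e^{\tau\varphi}P(z)v\|_{-1}.
\end{equation}
In {\rm (a)} the constants are locally uniform in $\varphi$. In {\rm (b)} the number
$\beta$ does not depend on $M$.
\end{lemma}

{\bf Proof.} We begin with the scalar estimate
\begin{equation}\label{7.2}
\tau^{1/2}\|e^{\tau\varphi}f\|_1\le C\|e^{\tau\varphi}(c^2\Delta-z)f\|_0,\qquad
f\in C_0^\infty(\mathcal O),\quad c\in\{c_S,c_P\}.
\end{equation}
First order terms can be absorbed. So we may replace $c^2\Delta$ by the Laplacian
$\Delta_g$ of $g=c^{-2}dx^2$, and compute in this metric. Let $S$ and $S'$ be the
symmetric and antisymmetric parts of $e^{\tau\varphi}(\Delta_g-z)e^{-\tau\varphi}$.
Then $S=\Delta_g+\tau^2|\nabla\varphi|^2-\re z$. For $F=e^{\tau\varphi}f$, integration
by parts gives
\begin{multline*}
\|(S+S')F\|_0^2=\|SF\|_0^2+\|S'F\|_0^2
+4\tau\int\nabla^2\varphi(\nabla F,\nabla\overline F)\\
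+\int\big(4\tau^3\nabla^2\varphi(\nabla\varphi,\nabla\varphi)
-\tau\Delta_g^2\varphi\big)|F|^2.
\end{multline*}
In case (a) this controls $\tau\|\nabla F\|_0^2+\tau^3\|F\|_0^2$. Pairing $(S+S')F$
with $F$, we also control $\tau|z|\|F\|_0^2$, and (\ref{7.2}) follows. In case (b) the
two integrals are at least
$$
C^{-1}\tau^3\beta^4\int\varphi^3|F|^2-C\tau\beta\int\varphi|\nabla F|^2
$$
for large $\beta$ and then large $\tau$. Since $|z|\le\tau^2$, pairing $SF$ with
$\varphi F$ gives
$$
\int\varphi|\nabla F|^2\le\|SF\|_0\|\varphi F\|_0+C\tau^2\beta^2\int\varphi^3|F|^2.
$$
For large $\beta$ these two inequalities yield (\ref{7.2}).

Next let $v\in C_0^\infty(\mathcal O)$, $f=(\rho z-L_{\bV})v$ and
$W=(v,\dv v,\curl v)$. We use the reduction to a principally diagonal system from
\cite{EINT}, \cite{IY}. Apply $\dv$ and $\curl$ to $f/\rho$, and use
$\Delta v=\nabla\dv v-\curl\curl v$. This shows that $(z-c_S^2\Delta)v$,
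$(z-c_P^2\Delta)\dv v$ and $(z-c_S^2\Delta)\curl v$ are
$O(|f|+|\nabla f|+|\nabla W|)$, and that $\rho zv=f+O(|\nabla W|)$. By (\ref{7.2}),
$\tau^{1/2}\|e^{\tau\varphi}W\|_1\le C\|e^{\tau\varphi}f\|_1$. Hence
$k^2\|e^{\tau\varphi}v\|_0\le C\tau^{-1/2}\|e^{\tau\varphi}f\|_1$. Put
$P_\varphi=e^{\tau\varphi}(\rho z-L_{\bV})e^{-\tau\varphi}$. Ellipticity of $L_{\bV}$
gives $\|F\|_3\le C(\|P_\varphi F\|_1+k^3\|F\|_0)$, and therefore
\begin{equation}\label{7.3}
\|F\|_3\le Ck\tau^{-1/2}\|P_\varphi F\|_1,\qquad F\in C_0^\infty(\mathcal O).
\end{equation}

We shift the Sobolev index as in \cite{KSU}. Extend the coefficients of $P_\varphi$
smoothly to $\R^3$ with bounded derivatives. Let $F=e^{\tau\varphi}v$ and
$J=\kappa(k^2-\Delta)^{-1}$, where $\kappa\in C_0^\infty(\mathcal O)$ equals $1$ near
the given compact set. A commutator lowers the order by one, so
$$
\|[P_\varphi,J]F\|_1+\|(1-\kappa)(k^2-\Delta)^{-1}F\|_3\le Ck^{-1}\|F\|_1.
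$$
Applying (\ref{7.3}) to $JF$, we get
$\|F\|_1\le Ck\tau^{-1/2}\|P_\varphi F\|_{-1}+C\tau^{-1/2}\|F\|_1$. By density this
holds for $v\in H^1$. Finally
$\|e^{\tau\varphi}z^{-1}L_{\bC}v\|_{-1}\le Ck^{-2}\|F\|_1$ for bounded $\bC$. Both
errors are absorbed for large $\tau$, and (\ref{7.1}) follows. $\blacksquare$

\begin{lemma}\label{L2}
Let $\mathcal O'$ be a connected open set in which the coefficients satisfy
(\ref{1.3}). Consider a family of solutions of $P(z)v=0$ in $\mathcal O'$ with
$\|v\|_{H^1(\mathcal O')}\le C|z|$. If the $H^1$ norm of $v$ on some ball is
$O(e^{-M|z|^{1/2}})$ for every $M$, then the same is true on each compact subset of
$\mathcal O'$.
\end{lemma}

{\bf Proof.} Let $B_{4r}\Subset\mathcal O'$ be a ball, centered at $0$ after a
translation. We use Lemma \ref{L1}(b) in $\{r/4<|x|<4r\}$ with $\psi=4r-|x|$. We apply
it to $\kappa v$, where $\kappa$ is a cutoff equal to $1$ for $r/2\le|x|\le3r$. Since
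$\varphi$ decreases with $|x|$, there is $C_1$ independent of $M$ such that for large
$k$
$$
\|v\|_{H^1(B_{2r})}\le e^{C_1Mk}\|v\|_{H^1(B_r)}+e^{-Mk/C_1}\|v\|_{H^1(B_{4r})}.
$$
So the property passes from $B_r$ to $B_{2r}$. A finite chain of balls completes the
proof. $\blacksquare$

\begin{lemma}\label{L3}
Let $\tau\ge1$, and let $\mathcal N$ and $(\bS',\bS)$ be defined by (\ref{5.2}) and
(\ref{5.3}). Then (\ref{5.4}) holds with absolute constants $l_0$ and $C$.
\end{lemma}

{\bf Proof.} For $\Xi\in\R^3$ put $k'=k(\xi+\sqrt k\,\Xi)$ and
$\langle\Xi\rangle=1+|\Xi|$. If $|\Xi|\le\sqrt k/2$, then $k'\ge k/2$. Otherwise
$k\le4|\Xi|^2$. In both cases $k/k'\le4\langle\Xi\rangle^2$. By (\ref{5.2}) at the
frequency $\xi+\sqrt k\,\Xi$,
$$
\big\|\chi\big(\sqrt{k/k'}\,(D-\Xi)\big)(\bS',\bS)\big\|_{L^\infty}
\le16\langle\Xi\rangle^4.
$$
The symbol of this multiplier equals $1$ on the ball of radius
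$1/(2\langle\Xi\rangle)$ about $\Xi$. Fix a partition of unity $\{q_j\}$ subordinate to
such balls, with centers $\Xi_j$. We can choose it so that the derivatives of $q_j$ are
polynomially bounded in $\Xi_j$, and the number of centers in $\{|\Xi|\le t\}$ is
polynomially bounded in $t$. Then
$$
|\langle(\bS',\bS),\phi\rangle|\le16\sum_j\langle\Xi_j\rangle^4\|q_j(-D)\phi\|_{L^1}.
$$
The right side is a fixed continuous seminorm on the Schwartz space. $\blacksquare$

\end{document}
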